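\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Count}{\textnormal{\texttt{PathCount}}}
\newcommand{\Sample}{\textnormal{\texttt{PathSample}}}
\newcommand{\Levels}{\textnormal{\texttt{Levels}}}
\newcommand{\Solve}{\textnormal{\texttt{Solve}}}
\newcommand{\Rescale}{\textnormal{\texttt{Rescale}}}

\title{Approximately counting paths is as easy as finding shortest paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

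\begin{document}
\maketitle

\begin{abstract}
We reduce approximate path counting in a directed acyclic graph to computing shortest paths in the same graph. Given positive edge weights and a target $t$, our algorithm estimates the total weight of the paths from every vertex to $t$ within a factor $1\pm\eps$, and samples such paths. It uses $O(\log^3 n)$ single-source distance computations and polylogarithmically many elementary steps. A converse reduction also holds.

This gives a parallel algorithm for approximate path counting with near-linear work and depth $n^{1/2+o(1)}$. On sparse graphs, earlier algorithms with near-linear work needed nearly linear depth. We also obtain polylogarithmic depth for planar graphs, a semi-streaming algorithm with $n^{1/3+o(1)}$ passes, and a distributed algorithm with sublinear round complexity on networks of small diameter. We apply these results to sparse triangular systems and to betweenness centrality.
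\end{abstract}

\section{Introduction}

Three basic questions about a directed acyclic graph (DAG) are answered by the same dynamic programme. Is there a path from $v$ to $t$? How long is the shortest one? How many are there? In each case we process the vertices in topological order and combine the answers at the out-neighbours, using $(\vee,\wedge)$, $(\min,+)$ or $(+,\times)$ respectively. This takes a linear number of operations, but they may have to be done one after another. Repeated squaring is highly parallel, but it solves the much more expensive all-pairs problem. The difficulty of achieving small work and small depth together is known as the \emph{transitive-closure bottleneck}~\cite{KR}.

For the first two questions, there has been substantial progress. Fineman~\cite{Fin} gave the first reachability algorithm with near-linear work and polynomially sublinear depth, and Jambulapati, Liu and Sidford~\cite{JLS} reduced the depth to $n^{1/2+o(1)}$. The same bound was obtained for approximate distances by Cao, Fineman and Russell~\cite{CFR}, and for exact distances by Rozho\v{n} et al.~\cite{RHMGZ} and by Cao and Fineman~\cite{CF}. Smaller depth is now known for denser graphs~\cite{ABGS,HLMT}.

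For the third question, we know of no comparable result, even for approximate counting. The algorithms above add shortcut edges to the graph. A shortcut duplicates paths that are already present, which is harmless for $\vee$ and $\min$ but not for $+$. Counting has therefore relied on older trade-offs. For example, one can cut the topological order into blocks of $\rho$ vertices and solve the all-pairs problem in each block. This gives depth $\tO(n/\rho)$ and work $\tO(m+n\rho^2)$, or work $\tO(m\rho)$ if $\rho\le\sqrt n$; compare~\cite{Spe,UY}. (The $\tO$-notation hides powers of $\log n$.) When $m=O(n)$, these bounds give near-linear work only at nearly linear depth. The same obstacle is familiar in sparse triangular solving~\cite{LL} and in betweenness centrality~\cite{DBS}, both of which involve sums over paths.

In this paper, we ask whether paths can be approximately counted with near-linear work and polynomially sublinear depth, and we prove that they can. More strongly, we show that the problem is equivalent to computing distances in the same DAG, up to polylogarithmic factors. The reduction is black-box, so it applies in several models of computation, and future improvements for shortest paths will carry over to counting.

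We state the reduction in Section~\ref{sec:framework} and its consequences in Section~\ref{sec:apps}.

\subsection{The distance oracle framework}\label{sec:framework}

An \emph{instance of size $N$} consists of:
\begin{itemize}
\item a DAG $G=(V,E)$ with $n\le N$ vertices, $m\le N$ edges and no parallel edges, and a target $t\in V$;
\item weights $a_e\in[2^{-N},2^N]$, given as floating-point numbers with $O(\log N)$-bit mantissas;
\item a \emph{ranking} $h\colon V\to\{0,\dots,N\}$ with $h(v)>h(u)$ for every edge $(v,u)$.
\end{itemize}
A ranking can be computed from reachability~\cite{Sch}, and it is available directly for triangular systems and shortest-path DAGs. For a path $\pi$, let $a(\pi)=\prod_{e\in\pi}a_e$. We wish to approximate
\[
Z(v):=\sum_{\pi\text{ a path from $v$ to $t$}}a(\pi).
\]
If all weights are $1$, this is the number of paths from $v$ to $t$.

Our algorithms store data only at vertices. An \emph{edge value} is a number computed for each edge from its weight and the data at its two endpoints. A \emph{forest} is a set of edges containing at most one out-edge of each vertex. Besides computation within a vertex, we use three operations.
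\begin{itemize}
\item A \emph{distance query} takes non-negative integer edge values as lengths, and tells each vertex its distance to $t$ in $G$.
\item In a \emph{local step}, each vertex either adds up edge values over its out-edges, or uses them as probabilities to choose at most one out-edge at random.
\item A \emph{forest sum} takes a forest $F$ and a function $f$ on $V$. It tells each vertex $v$ the sum of $f$ over the vertices of the maximal path in $F$ starting at $v$.
\end{itemize}
We call local steps and forest sums \emph{basic steps}. Each can be performed with near-linear work and polylogarithmic depth. Our main theorem is the following.

\begin{theorem}\label{thm:count}
Given an instance of size $N$ and $0<\eps<1$, the randomised algorithm $\Count(G,\eps)$ outputs a number $\hat Z(v)$ for each vertex $v$. With probability at least $1-1/N$, we have $\hat Z(v)\in(1\pm\eps)Z(v)$ for all $v$. The algorithm makes $O(\log^3N)$ distance queries, with lengths $O(N^3)$. It takes $O(\log^6N+\log^2N\log(1/\eps))$ basic steps, on numbers with $\poly(\log N,\log(1/\eps))$ bits.
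\end{theorem}

Note that the number of distance queries does not depend on $\eps$. The result extends to sampling.

\begin{theorem}\label{thm:sample}
Within the same bounds, the randomised algorithm $\Sample(G,\eps)$ outputs a forest $F$. For every $v$ with $Z(v)>0$, the law of the maximal path in $F$ from $v$ is within total variation distance $\eps+1/N$ of the law that gives each $v$--$t$ path $\pi$ probability $a(\pi)/Z(v)$.
\end{theorem}

Distance queries cannot be replaced by anything substantially weaker, by the following standard observation.

\begin{proposition}\label{prop:converse}
A distance query with lengths $\ell_e$ can be answered by approximating all the values $Z(v)$ with $\eps=1/2$, on the same graph, with weights $a_e=2^{-(n+3)\ell_e}$.
\end{proposition}

Our proof builds on several existing ideas. We improve a crude estimate by repeatedly reweighting the graph with vertex potentials. This is a multiplicative analogue of the scaling technique for shortest paths~\cite{KS97,RHMGZ}, and the reweighting is Doob's $h$-transform. Ahmadinejad et al.~\cite{AJSS} obtain such potentials by solving linear systems, with bounds that depend on a condition number. Ghadiri, Nguyen and Yang~\cite{GNY} and Farfan, Ghadiri and Yang~\cite{FGY} give sequential algorithms for diagonally dominant systems whose solutions have exponentially small entries. Like them, we treat entries of different magnitudes separately.

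Our crude estimate is a distance that charges for each departure from a system of coalescing random walks. Vet\H{o} and Vir\'ag~\cite{VV} introduced such a distance for simple random walks on $\mathbb Z$ and found its scaling limit. We prove that in \emph{every} acyclic Markov chain, a weighted version approximates the logarithms of all hitting probabilities within a polylogarithmic factor. Estimating a count by optimising over random weights also appears in the work of Barvinok and Samorodnitsky~\cite{BS}, with different weights and guarantees.

Our results concern approximate counting with positive weights. We make no claim about exact counting or signed weights, and we have not optimised the logarithmic factors.

\subsection{Applications}\label{sec:apps}

In the corollaries below, $N$ and $1/\eps$ are polynomial in $n$, and $m\ge n-1$. All algorithms are randomised and succeed with high probability. We write $\omega$ for the matrix multiplication exponent.

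\begin{corollary}\label{cor:models}
The counting and sampling tasks of Theorems~\ref{thm:count} and~\ref{thm:sample} can be performed:
\begin{enumerate}[(i)]
\item with $\tO(m)$ work and depth $(n^\omega/m)^{1/(2\omega-2)}n^{o(1)}\le n^{1/2+o(1)}$;
\item with $\tO(n)$ work and polylogarithmic depth, if $G$ is planar;
\item with $\tO(n)$ space and $n^{1/3+o(1)}$ passes over a stream of the edges;
\item in $\tO(\sqrt n+D+n^{2/5+o(1)}D^{2/5})$ rounds of the CONGEST model, if the network is the underlying undirected graph of $G$ and has diameter $D$.
\end{enumerate}
\end{corollary}

On sparse graphs, the blocking method needs $\tO(n^{3/2})$ work to reach depth $\tO(\sqrt n)$, so (i) saves a factor of almost $\sqrt n$. On planar graphs, parallel nested dissection~\cite{PR} has polylogarithmic depth but multiplies dense matrices of order $\sqrt n$. In the streaming model, the recent dynamic programming algorithm of Ghosh and Janfaza~\cite{GJ} takes $O(\sqrt n)$ passes. In the distributed model, direct evaluation takes as many rounds as there are edges in the longest path, which can be $\Omega(n)$ even if $D$ is constant.

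Our next application is to forward substitution. The guarantee is entrywise, and it involves no condition number.

\begin{corollary}\label{cor:tri}
Let $M$ be an $n\times n$ triangular matrix with $m$ non-zero entries, positive on the diagonal and non-positive elsewhere, and let $b\ge0$. Suppose the entries have $O(\log n)$-bit mantissas and exponents. Then every entry of $M^{-1}b$ can be approximated within a factor $1\pm\eps$ with $\tO(m)$ total work and depth $n^{1/2+o(1)}$.
\end{corollary}

Finally, consider a directed graph with a source $s$. Let $\sigma(w)$ be the number of shortest $s$--$w$ paths, and let $\sigma(w\mid v)$ be the number of these that pass through $v$. The \emph{dependency} of $s$ on $v\neq s$ is $\sum_w\sigma(w\mid v)/\sigma(w)$, summed over the vertices $w\notin\{s,v\}$ reachable from $s$. Computing these numbers is the single-source step of Brandes' algorithm~\cite{Bra} for betweenness centrality. The work-efficient parallel algorithm of~\cite{DBS} has depth proportional to the diameter, and Kintali~\cite{Kin} uses $\tO(m\sqrt n)$ work to count shortest paths in depth $\tO(\sqrt n)$.

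\begin{corollary}\label{cor:bc}
In a directed graph with positive, polynomially bounded integer lengths, all the numbers $\sigma(w)$ and all dependencies of $s$ can be approximated within a factor $1\pm\eps$ with $\tO(m)$ work and depth $n^{1/2+o(1)}$.
\end{corollary}

\textbf{Organisation.} Section~\ref{sec:prelim} contains notation and a coupling lemma. Section~\ref{sec:main} proves Theorem~\ref{thm:count} from two subroutines: a coarse multiplicative estimator, analysed in Section~\ref{sec:coarse}, and a precise additive estimator, analysed in Section~\ref{sec:solve}. Theorem~\ref{thm:sample} is proved in Section~\ref{sec:sample}, and the remaining statements in Section~\ref{sec:cors}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Logarithms are to base $2$, and inequalities between vectors or matrices are entrywise. By enlarging $N$, we assume that it is a power of two exceeding a suitable absolute constant. Throughout,
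\[
\nu:=\log N,\qquad K:=52\nu^2.
\]

A \emph{chain} is a non-negative matrix $P=(p_{vu})$, supported on $E$, whose row sums are at most $1$. It is \emph{positive} if $p_e>0$ for all $e\in E$. The \emph{walk} of $P$ moves from $v$ to $u$ with probability $p_{vu}$, and with the remaining probability it moves to an absorbing state $\bot$. All functions on $V$ take the value $0$ at $\bot$. Since $G$ is acyclic, $P^n=0$. We write
\[
\Gamma_P:=(I-P)^{-1}=\sum_{k\ge0}P^k,\qquad x_P(v):=\Gamma_P(v,t).
\]
The walk never repeats a vertex, so $\Gamma_P(v,u)$ is the probability that the walk from $v$ visits $u$. In particular, all row and column sums of $\Gamma_P$ lie in $[1,N]$. Also, $(\Gamma_Pb)(v)$ is the expected sum of $b$ along the walk from $v$, and $x_P(v)$ is the total weight of the $v$--$t$ paths under the weights $p_e$.

For a non-negative matrix $M$ supported on $E$ and a positive vector $y$ with $y(t)=1$, define
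\[
M[y]_{vu}:=M_{vu}\,y(u)/y(v).
\]
Passing from $M$ to $M[y]$ divides the weight of every $v$--$t$ path by $y(v)$. The matrix $M[y]$ is a chain if and only if $My\le y$.

\subsection{Probabilistic results}

In a \emph{random forest} of a chain $P$, each vertex $v$ independently chooses the edge $(v,u)$ with probability $p_{vu}$, and no edge with the remaining probability. By acyclicity, the maximal forest path from any fixed vertex is distributed as the walk from that vertex. If $Q\le P$ are chains, their random forests can be coupled to agree except with probability at most
\begin{equation}\label{eq:tv}
\sum_{e\in E}(p_e-q_e).
\end{equation}

The next lemma says that, by leaving a single forest $k-1$ times, we can do as well as $k$ independent walks. Its proof assembles the forest one walk at a time, as in the usual construction of coalescing walks and in Wilson's algorithm~\cite{Wil}.

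\begin{lemma}\label{lem:coupling}
Let $F$ be a random forest of a chain, and let $v\in V$, $B\subseteq V$, $E'\subseteq E$ and $k\ge1$. Suppose that with probability at least $q$, the walk from $v$ reaches $B$ using only edges of $E'$. Then with probability at least $1-(1-q)^k$, there is a path in $E'$ from $v$ to $B$ with at most $k-1$ edges outside $F$.
\end{lemma}

\begin{proof}
Let $F_1,\dots,F_k$ be independent random forests, and let $W_i$ be the maximal path from $v$ in $F_i\cap E'$. For each vertex $w$, let $i(w)$ be the least $i$ such that $w$ lies on $W_i$, or $1$ if there is none. Define $F$ by copying the choice of $F_{i(w)}$ at each $w$.

Reveal the choices of all $k$ forests vertex by vertex, in order of decreasing rank. When we reach $w$, the index $i(w)$ is already determined, and the $k$ choices at $w$ are independent of everything revealed so far. Hence $F$ is distributed as a random forest.

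We show by induction on $i$ that every vertex $w$ of $W_i$ can be reached from $v$ in $E'$ with at most $i-1$ edges outside $F$. For $i=1$, we have $W_1\subseteq F$. For $i>1$, let $w'$ be the last vertex of $W_i$, up to and including $w$, that lies on one of $W_1,\dots,W_{i-1}$. It exists because $v$ is such a vertex. By induction, we can reach $w'$ with at most $i-2$ edges outside $F$. Every later vertex of $W_i$ up to $w$ copies $F_i$, so continuing along $W_i$ to $w$ adds at most one such edge.

Finally, some $W_i$ meets $B$ with probability at least $1-(1-q)^k$.
\end{proof}

\section{The main algorithm}\label{sec:main}

\subsection{Sketch proof}

We first delete the vertices that cannot reach $t$, so that $t$ is the only sink. Rescaling by a rapidly growing function of the rank turns the weights into a positive chain $P$. It then suffices to approximate the hitting probabilities $x_P(v)$ to small relative error. Define the \emph{deficit} of $P$ to be $\max_v\log(1/x_P(v))$.

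Our subroutine \Solve{} approximates hitting probabilities with additive error $2^{-\beta}$, at a cost polynomial in $\beta$ and $\nu$. This would finish the job if the deficit were polylogarithmic, but initially it is polynomial. We therefore rescale again by a vector $y$ which is at most roughly $x_P^{1/(2K)}$. This multiplies the deficit by about $1-1/(2K)$, so $O(K\nu)$ rounds suffice.

To find $y$, we use a subroutine \Levels{} that makes one distance query. It returns integers $\lambda(v)$ for which $b=2^{-\lambda}$ has the right size. We cannot rescale by $b$ itself, as $P[b]$ need not be a chain. However, $y^*=\Gamma_Pb$ satisfies $Py^*=y^*-b$, so $P[y^*]$ is a chain with room to spare. Moreover, the walk is exponentially unlikely to descend many levels, and this keeps $y^*$ within a factor $O(N)$ of $b$.

It remains to compute $y^*$ to small relative error. The same decay shows that $y^*(v)$ is essentially determined by the vertices within $O(\nu)$ levels of $v$. On such a window of levels, $b$ varies only by a polynomial factor, so additive error is good enough. All the windows can be handled by two calls to \Solve.

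\subsection{The main algorithm}

We first state the properties of the two subroutines. They are proved in Sections~\ref{sec:coarse} and~\ref{sec:solve}. In Lemmas~\ref{lem:levels} and~\ref{lem:rescale}, we assume that every vertex can reach $t$.

\begin{lemma}\label{lem:levels}
Given a positive chain $P$, the algorithm $\Levels(P)$ outputs $\lambda\colon V\to\mathbb Z_{\ge0}$ with $\lambda(t)=0$. With probability at least $1-5N^{-5}$, for all $u,v\in V$:
\begin{enumerate}[(a)]
\item $2^{-\lambda(v)}\le4\,x_P(v)^{1/(2K)}$;
\item $\Gamma_P(v,u)\le8\cdot4^{\lambda(u)-\lambda(v)}$.
\end{enumerate}
It uses one basic step and one distance query, with lengths at most $\nu+1+\max_e\log(1/p_e)$.
\end{lemma}

\begin{lemma}\label{lem:solve}
Let $P$ be a chain, let $\beta$ be a positive integer, and let $b\in[0,1]^V$ have entries that are multiples of $2^{-\beta}$. Then $\Solve(P,b,\beta)$ outputs a vector $z$ whose entries are multiples of $2^{-\beta-2}$. With probability at least $1-N^{-5}$, we have $\|z-\Gamma_Pb\|_\infty\le2^{-\beta}$. It uses no distance queries, and $O((\beta+\nu)\nu^2)$ basic steps on numbers with $\poly(\beta,\nu)$ bits.
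\end{lemma}

We combine these to reduce the deficit.

\begin{framed}
\noindent\textbf{Algorithm $\Rescale(P)$.}

\smallskip\noindent\textbf{Input:} A positive chain $P$.

\smallskip\noindent\textbf{Behaviour:} With probability at least $1-7N^{-5}$, the output $y$ satisfies $y(t)=1$, $Py\le y$, and
\[
x_P(v)/6\le y(v)\le36N\,x_P(v)^{1/(2K)}\quad\text{for all }v.
\]
\begin{enumerate}[(R1)]
\item Let $\lambda\leftarrow\Levels(P)$ and $\Delta\leftarrow4\nu$.
\item For each $\theta\in\{0,2\Delta\}$, write $\lambda(v)+\theta=4\Delta c_\theta(v)+\rho_\theta(v)$ with integers $c_\theta(v)$ and $0\le\rho_\theta(v)<4\Delta$. Obtain $P_\theta$ from $P$ by setting to zero each entry $p_{vu}$ with $c_\theta(v)\ne c_\theta(u)$. Let $z_\theta\leftarrow\Solve(P_\theta,2^{-\rho_\theta},4\Delta)$.
\item Set $y(t)\leftarrow1$. For each $v\neq t$, take the unique $\theta$ with $\Delta\le\rho_\theta(v)<3\Delta$, and set $y(v)\leftarrow2^{\rho_\theta(v)-\lambda(v)}z_\theta(v)$. Output $y$.
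\end{enumerate}
\end{framed}

\begin{lemma}\label{lem:rescale}
$\Rescale$ has the stated behaviour. It makes one call to $\Levels$ and takes $O(\nu^3)$ further basic steps.
\end{lemma}

\begin{proof}
\textbf{Cost.} There are two calls to \Solve, each with $\beta=16\nu$.

\textbf{Correctness.} Suppose all three subroutine calls succeed, which has probability at least $1-7N^{-5}$. Put $b=2^{-\lambda}$ and $y^*=\Gamma_Pb$. Use Lemma~\ref{lem:levels}(b) when $\lambda(v)>\lambda(u)$, and $\Gamma_P(v,u)\le1$ otherwise, to obtain
\begin{equation}\label{eq:decay}
\Gamma_P(v,u)\,b(u)\le8\cdot2^{-|\lambda(v)-\lambda(u)|}\,b(v).
\end{equation}
Summing over $u$ gives $b\le y^*\le8Nb$. We claim that
\begin{equation}\label{eq:close}
|y(v)-y^*(v)|\le b(v)/(16N)\quad\text{for all }v.
\end{equation}
Since $t$ is a sink, $y^*(t)=b(t)=1=y(t)$. Now fix $v\ne t$, take $\theta$ as in (R3), and let $W=\{u\colon c_\theta(u)=c_\theta(v)\}$. The walk of $P_\theta$ from $v$ stays in $W$, and $2^{\rho_\theta-\lambda}$ is constant on $W$. So by Lemma~\ref{lem:solve},
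\[
|y(v)-(\Gamma_{P_\theta}b)(v)|\le2^{\rho_\theta(v)-\lambda(v)}2^{-4\Delta}\le2^{-\Delta}b(v)=N^{-4}b(v).
\]
The difference $y^*(v)-(\Gamma_{P_\theta}b)(v)$ is the expected value of $y^*$ at the first state outside $W$ visited by the walk of $P$ from $v$. Every vertex $u\notin W$ has $|\lambda(u)-\lambda(v)|\ge\Delta$. Hence, by~\eqref{eq:decay},
\[
0\le y^*(v)-(\Gamma_{P_\theta}b)(v)\le\sum_{u\notin W}\Gamma_P(v,u)\cdot8Nb(u)\le64N^22^{-\Delta}b(v)=64N^{-2}b(v).
\]
As $N$ is large, these two estimates prove~\eqref{eq:close}.

We have $Py^*=y^*-b$ and $Pb\le\Gamma_Pb\le8Nb$. Thus~\eqref{eq:close} gives
\[
Py\le Py^*+\frac{Pb}{16N}\le y^*-\frac b2\le y.
\]
It also gives $b/2\le y\le9Nb$. The upper bound on $y$ now follows from Lemma~\ref{lem:levels}(a). For the lower bound, Lemma~\ref{lem:levels}(b) with $u=t$ says that $x_P(v)\le8b(v)^2$. So $y(v)\ge\sqrt{x_P(v)}/6\ge x_P(v)/6$.
\end{proof}

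The counting algorithm applies \Rescale{} repeatedly. Let $A$ be the matrix of the weights $a_e$.

\begin{framed}
\noindent\textbf{Algorithm $\Count(G,\eps)$.}

\smallskip\noindent\textbf{Input:} An instance of size $N$, and $0<\eps<1$.

\smallskip\noindent\textbf{Behaviour:} As in Theorem~\ref{thm:count}.
\begin{enumerate}[(P1)]
\item Use a distance query to find the vertices that cannot reach $t$. Output $0$ for these vertices and delete them. Set $h(t)\leftarrow0$.
\item Let $y_0(v)\leftarrow(N2^N)^{h(v)}$, $P_0\leftarrow A[y_0]$ and $J\leftarrow6K\nu$.
\item For $i=1,\dots,J$, let $y_i\leftarrow\Rescale(P_{i-1})$. Obtain $P_i$ from $P_{i-1}[y_i]$ by rounding each entry down to a floating-point number, with relative error at most $\eps/(4NJ)$.
\item Let $z\leftarrow\Solve(P_J,\mathbf 1_{\{t\}},5K\nu+\lceil\log(4/\eps)\rceil)$.
\item Output $\hat Z(v)=z(v)\prod_{i=0}^Jy_i(v)$ for each remaining vertex $v$.
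\end{enumerate}
\end{framed}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
All subroutine calls succeed with probability at least $1-(7J+1)N^{-5}\ge1-1/N$. We assume that they do; on other runs, we stop the algorithm if it would exceed the bounds proved below.

\textbf{Correctness.} Each edge decreases the rank, so each entry of $P_0$ is at most $2^N/(N2^N)=1/N$. Hence $P_0$ is a positive chain, and by Lemma~\ref{lem:rescale} so is every $P_i$. Write $x_i=x_{P_i}$, and let $L_i$ be the deficit of $P_i$. We have $x_0=Z/y_0$. Since paths have fewer than $N$ edges,
\begin{equation}\label{eq:round}
\Big(1-\frac{\eps}{4J}\Big)\frac{x_{i-1}}{y_i}\le x_i\le\frac{x_{i-1}}{y_i}.
\end{equation}
For every remaining vertex, $Z(v)\ge2^{-N^2}$ and $y_0(v)\le2^{2N^2}$, so $L_0\le3N^2$. By~\eqref{eq:round} and Lemma~\ref{lem:rescale}, we have $x_i\ge x_{i-1}^{1-1/(2K)}/(72N)$. Therefore $L_i\le(1-\frac1{2K})L_{i-1}+2\nu$, and so
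\[
L_i\le3N^2\exp\big({-}i/(2K)\big)+4K\nu.
\]
In particular, $L_i\le4N^2$ for all $i$, and $L_J\le5K\nu$. The additive error in (P4) is thus at most $(\eps/4)x_J(v)$ at every $v$. By~\eqref{eq:round}, the product $x_J\prod_{i=0}^Jy_i$ lies between $(1-\eps/4)Z$ and $Z$. Hence $\hat Z(v)\in(1\pm\eps)Z(v)$.

\textbf{Cost.} There are $J+1=O(\nu^3)$ distance queries. They can be made on the original graph, since edges incident with deleted vertices lie on no path to $t$. Step (P3) takes $O(\nu^6)$ basic steps, and (P4) takes $O(\nu^5+\nu^2\log(1/\eps))$.

The entries of $P_0$ on $E$ are at least $2^{-3N^2}$. By Lemma~\ref{lem:rescale}, we have $2^{-4N^2}/6\le y_i\le36N$ for $i\ge1$, so each iteration multiplies an entry by at least $2^{-5N^2}$. All entries on $E$ therefore remain at least $2^{-5N^2(J+1)}$, and all lengths are at most $N^3$. Each $y_i(v)$ has an $O(\nu)$-bit mantissa and exponent. Finally, an entry of $P_i$ can be recomputed from the weight of its edge and the values $y_0,\dots,y_i$ at the endpoints, so it is an edge value.
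\end{proof}

\section{Coarse approximate counting}\label{sec:coarse}

In this section we prove Lemma~\ref{lem:levels}. Fix a positive chain $P$, and write $\Gamma=\Gamma_P$ and $x=x_P$.

\subsection{Sketch proof}

The obvious way to estimate $\log(1/x(v))$ by a distance is to give each edge length $\log(1/p_e)$. This finds the most likely path, which can be very misleading. In a long sequence of diamonds with fair choices, the walk always reaches $t$, but every individual path is exponentially unlikely.

We instead draw a random forest $F$, make its edges free, and charge about $\nu+\log(1/p_e)$ for any other edge. The toll of $\nu$ ensures that the freedom to leave $F$ does not make distances too small; this is a first-moment calculation. To see that they are not too large, fix a destination $u$. The probability of reaching $u$ is a martingale along the walk. So with constant probability, the walk reaches a vertex from which one edge doubles this probability or ends at $u$. By Lemma~\ref{lem:coupling}, we can reach such a vertex with high probability by leaving $F$ only $O(\nu)$ times. We repeat this until we arrive at $u$.

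\subsection{Distances in a random forest}

For a forest $F$, define
\begin{equation}\label{eq:len}
\ell_e:=\begin{cases}0&\text{if }e\in F,\\ \nu+\lceil\log(1/p_e)\rceil&\text{otherwise,}\end{cases}
\end{equation}
and let $\dist_F$ denote distance in $G$ under these lengths.

\begin{lemma}\label{lem:lower}
Let $F$ be a random forest of $P$. With probability at least $1-3N^{-5}$, every $v$ satisfies $\dist_F(v,t)\ge\log(1/x(v))-6\nu$.
\end{lemma}

\begin{proof}
We have $\E(2^{-\ell_e})\le p_e(1+1/N)$ for each edge $e$. The edges of a path have distinct tails, so their lengths are independent. Summing over all $v$--$t$ paths $\pi$ gives
\[
\E\big(2^{-\dist_F(v,t)}\big)\le\sum_\pi\prod_{e\in\pi}\E(2^{-\ell_e})\le(1+1/N)^Nx(v)\le3x(v).
\]
By Markov's inequality, $2^{-\dist_F(v,t)}>N^6x(v)$ with probability at most $3N^{-6}$. Now take a union bound over $v$.
\end{proof}

\begin{lemma}\label{lem:upper}
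Let $F$ be a random forest of $P$. With probability at least $1-N^{-5}$, every pair $v,u$ with $\Gamma(v,u)>0$ satisfies
\[
\dist_F(v,u)\le K\big(1+\log(1/\Gamma(v,u))\big).
\]
\end{lemma}

\begin{proof}
Fix $u$, and let $g=\Gamma(\cdot,u)$. For $v\ne u$ with $g(v)>0$, put
\[
U_v:=\{u\}\cup\{w\colon g(w)\ge2g(v)\}.
\]
Note that $v\notin U_v$, and that $g\ge g(v)$ on $U_v$. We make the following \textbf{Claim}: with probability at least $1-N^{-7}$, some $v'\in U_v$ satisfies
\begin{equation}\label{eq:stage}
\dist_F(v,v')\le51\nu^2+\log\big(g(v')/g(v)\big).
\end{equation}

\textbf{Proof of the lemma from the Claim.} By a union bound, the conclusion of the Claim holds for all pairs $(v,u)$ with probability at least $1-N^{-5}$. In that case, start at $v$ and apply~\eqref{eq:stage} repeatedly until we reach $u$. Every stage that does not end at $u$ at least doubles $g$, and $g\le1$. So there are at most $1+\log(1/g(v))$ stages. The logarithmic terms in~\eqref{eq:stage} sum to $\log(1/g(v))$, and the lemma follows because $K\ge51\nu^2+1$.

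\textbf{Proof of the Claim.} Call an edge $(w,w')$ a \emph{gate} if $w\notin U_v$, $w'\in U_v$ and $p_{ww'}g(w')\ge g(v)/(4N)$. Let $B$ be the set of tails of gates. Stop the walk from $v$ when it first reaches $U_v\cup B\cup\{\bot\}$. Since $u\in U_v$, the Markov property shows that $g(v)$ is the expected value of $g$ at the stopping state.

If the walk stops in $U_v$, it entered $U_v$ by an edge that is not a gate. Each edge $e$ is traversed with probability at most $p_e$, so these outcomes contribute at most $m\,g(v)/(4N)\le g(v)/4$ to the expectation. On $B$ we have $g<2g(v)$. It follows that the walk stops in $B$ with probability at least $3/8$.

Let $E'=\{e\colon p_e\ge1/(8N)\}$. The walk uses an edge outside $E'$ with probability at most $1/8$. So it reaches $B$ within $E'$ with probability at least $1/4$. Apply Lemma~\ref{lem:coupling} with $k=17\nu$, noting that $(3/4)^{17}\le2^{-7}$. With probability at least $1-N^{-7}$, there is a path in $E'$ from $v$ to some $w\in B$ with at most $17\nu-1$ edges outside $F$. Each of these has length at most $2\nu+3\le3\nu$. Extend the path by a gate $(w,v')$, whose length is at most
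\[
\nu+1+\log(4N)+\log\big(g(v')/g(v)\big)\le3\nu+\log\big(g(v')/g(v)\big).
\]
This proves~\eqref{eq:stage}.
\end{proof}

\subsection{Proving Lemma~\ref{lem:levels}}

\begin{framed}
\noindent\textbf{Algorithm $\Levels(P)$.}

\smallskip\noindent\textbf{Input:} A positive chain $P$.

\smallskip\noindent\textbf{Behaviour:} As in Lemma~\ref{lem:levels}.
\begin{enumerate}[(L1)]
\item Draw a random forest $F$ of the chain obtained by rounding each $p_e$ down to a multiple of $N^{-7}$.
\item Make a distance query with the lengths~\eqref{eq:len}, computed from the unrounded $p_e$.
\item Output $\lambda(v)=\lfloor\dist_F(v,t)/(2K)\rfloor$ for each $v$.
\end{enumerate}
\end{framed}

\begin{proof}[Proof of Lemma~\ref{lem:levels}]
The cost is as stated, and $\lambda(t)=0$. By~\eqref{eq:tv}, the law of $F$ is within total variation distance $N^{-6}$ of a random forest of $P$. So the conclusions of Lemmas~\ref{lem:lower} and~\ref{lem:upper} both hold with probability at least $1-5N^{-5}$. Suppose they do. Since $6\nu\le2K$, we have $\lambda(v)\ge\frac1{2K}\log(1/x(v))-2$, which is (a). Part (b) is trivial if $\Gamma(v,u)=0$. Otherwise, by the triangle inequality,
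\[
\lambda(v)-\lambda(u)\le\frac{\dist_F(v,u)}{2K}+1\le\frac32+\frac12\log\frac1{\Gamma(v,u)},
\]
which rearranges to (b).
\end{proof}

\section{Additive approximation}\label{sec:solve}

In this section we prove Lemma~\ref{lem:solve}. Nearly-linear-time solvers are known for much more general systems~\cite{CKKPPRS}, but we need one that consists of polylogarithmically many basic steps.

\subsection{Sketch proof}

A forest sum of $b$ is an unbiased estimate of $\Gamma_Pb$. To obtain high precision, we repeatedly estimate the error of the current solution from its residual, as in Halton's sequential Monte Carlo method~\cite{Hal}. The variance of such an estimate depends on how much the error fluctuates along the walk. Unfortunately, plain averaging produces an error that fluctuates at every step, and so the next variance can be larger rather than smaller.

We avoid this by working down through the time scales. At scale $j$, we follow the walk for about $2^j$ steps and then read off the estimate from scale $j+1$. The noise introduced at scale $j$ has variance about $2^j/R$ times the fluctuation per step, where $R$ is the number of trials. The finer scales smooth this noise over about $2^j$ steps, which cancels the factor $2^j$. Thus $R=O(\nu)$ trials per scale reduce the total fluctuation by a constant factor.

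\subsection{Proving Lemma~\ref{lem:solve}}

Put $\gamma_j=2^{-j}$ for $0\le j<\nu$, and $\gamma_\nu=0$. Let $R$ be the least power of two with $R\ge64\nu$.

\begin{framed}
\noindent\textbf{Algorithm $\Solve(P,b,\beta)$.}

\smallskip\noindent\textbf{Input and behaviour:} As in Lemma~\ref{lem:solve}.
\begin{enumerate}[(S1)]
\item Obtain $Q$ by rounding each entry of $P$ down to a multiple of $2^{-\beta-3\nu-2}$. Set $z\leftarrow0$.
\item Repeat the following $2\beta+10\nu+2$ times, in exact arithmetic.
\begin{enumerate}[(a)]
\item Set $r\leftarrow b+Qz-z$ and $\phi_{\nu+1}\leftarrow0$.
\item For $j=\nu,\nu-1,\dots,1$, let $\phi_j$ be the average of $R$ independent trials of the following kind. Draw a random forest of $Q$, and delete each of its edges independently with probability $\gamma_j$. Set $f(w)=r(w)+\phi_{j+1}(u)$ if an edge $(w,u)$ was deleted, and $f(w)=r(w)$ otherwise. The result is the forest sum of $f$ in the remaining forest.
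\item Set $z\leftarrow z+\phi_1$.
\end{enumerate}
\item Output $z$, with each entry rounded to the nearest multiple of $2^{-\beta-2}$.
\end{enumerate}
\end{framed}

For the analysis, let $\mu$ be the row vector of column sums of $\Gamma_Q$. Then $1\le\mu(v)\le N$, and $\mu Q=\mu-\mathbf 1\le\mu$. Define
\[
\|f\|^2:=\sum_v\mu(v)f(v)^2,\qquad H_j:=\sum_{k\ge1}\gamma_j(1-\gamma_j)^{k-1}Q^k\quad(0\le j\le\nu).
\]
Thus $H_0=Q$ and $H_\nu=0$. Each $H_j$ is non-negative, has row sums at most $1$, and satisfies $\mu H_j\le\mu$. Let
\[
\Var_jf:=H_j(f^2)-(H_jf)^2,\qquad \cE_j(f):=\sum_v\mu(v)\Var_jf(v).
\]
Here $\Var_jf(v)$ is the variance of $f(X)$ when $X$ has law $H_j(v,\cdot)$, with the missing mass at $\bot$. So $\cE_j$ is a quadratic form, and
\begin{equation}\label{eq:energy}
0\le\cE_j(f)\le\|f\|^2-\|H_jf\|^2.
\end{equation}
In particular, $Q$ and all the $H_j$ have operator norm at most $1$ with respect to $\|\cdot\|$.

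\begin{lemma}\label{lem:smooth}
For all $0\le j<i\le\nu$ and all $g\colon V\to\mathbb R$, we have
\[
\cE_j(H_{j+1}\cdots H_{i-1}g)\le8\cdot2^{j-i}\|g\|^2.
\]
\end{lemma}

\begin{proof}
If $i=j+1$, the product is empty and the bound follows from~\eqref{eq:energy}. Suppose $i\ge j+2$. For $l<\nu$, let $\Lambda_l=(I-(1-\gamma_l)Q)^{-1}$. Its Neumann series shows that its operator norm is at most $2^l$. We have $H_l=\gamma_lQ\Lambda_l$ and $I-H_l=(I-Q)\Lambda_l$. All these matrices commute, so
\[
(I-H_j)H_{i-1}=\gamma_{i-1}\Lambda_jQ(I-H_{i-1}),
\]
which has norm at most $4\cdot2^{j-i}$. Let $f=H_{j+1}\cdots H_{i-1}g$. Then $\|f\|\le\|g\|$ and $\|f-H_jf\|\le4\cdot2^{j-i}\|g\|$. By~\eqref{eq:energy}, $\cE_j(f)\le2\|f\|\,\|f-H_jf\|$, and the result follows.
\end{proof}

\begin{lemma}\label{lem:contract}
Condition on the value of $z$ at the start of an iteration of \textup{(S2)}. Let $\psi=\Gamma_Qb-z$, and let $\psi'$ be the corresponding error after the iteration. Then
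\[
\E\,\cE_0(\psi')\le\cE_0(\psi)/3\qquad\text{and}\qquad\E\|\psi'\|^2\le N\cE_0(\psi)/3.
\]
\end{lemma}

\begin{proof}
We have $r=(I-Q)\psi$. Put $d_j=\phi_j-\psi$, so that $\psi'=-d_1$.

\textbf{A single trial.} Fix $1\le j\le\nu$ and $v\in V$, and condition on the trials at scales above $j$. Let $X_0=v,X_1,\dots$ be the walk of $Q$. Let $T\ge1$ be an independent geometric time with parameter $\gamma_j$; if $j=\nu$, take $T=\infty$ and $X_\infty=\bot$. The result of a trial at $v$ is distributed as
\[
\sum_{k<T}r(X_k)+\phi_{j+1}(X_T)=\psi(v)+Y_v+d_{j+1}(X_T),\qquad Y_v:=\sum_{k<T}\big(\psi(X_{k+1})-(Q\psi)(X_k)\big).
\]
The state $X_T$ has law $H_j(v,\cdot)$. The terms of $Y_v$ are martingale differences and $T$ is independent of the walk, so $\E(Y_v)=0$ and
\[
\E(Y_v^2)=\sum_{k=0}^{n-1}(1-\gamma_j)^k\,(Q^k\Var_0\psi)(v).
\]
Using $\mu Q^k\le\mu$, and $n\le2^\nu$ in the case $j=\nu$, we obtain $\sum_v\mu(v)\E(Y_v^2)\le2^j\cE_0(\psi)$.

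The trial therefore has mean $\psi(v)+(H_jd_{j+1})(v)$ and variance at most $2\E(Y_v^2)+2\Var_jd_{j+1}(v)$. Averaging $R$ trials gives $d_j=H_jd_{j+1}+\eta_j$, where $\eta_j$ has mean zero conditioned on the scales above $j$. Removing the conditioning,
\begin{equation}\label{eq:noise}
\E\|\eta_j\|^2\le\frac2R\Big(2^j\cE_0(\psi)+\E\,\cE_j(d_{j+1})\Big).
\end{equation}

\textbf{Combining the scales.} Since $H_\nu=0$, for $0\le j<\nu$ we have
\[
d_{j+1}=\sum_{i=j+1}^{\nu}H_{j+1}\cdots H_{i-1}\eta_i.
\]
The $\eta_i$ are martingale differences in order of decreasing $i$. So when we apply any fixed quadratic form to this sum, the cross terms have expectation zero. Let $\Sigma=\sum_{i=1}^\nu2^{-i}\E\|\eta_i\|^2$. By Lemma~\ref{lem:smooth},
\begin{equation}\label{eq:scales}
\E\,\cE_j(d_{j+1})\le8\cdot2^j\Sigma\qquad(0\le j\le\nu),
\end{equation}
where the case $j=\nu$ holds because $\cE_\nu=0$. Substitute~\eqref{eq:scales} into~\eqref{eq:noise}, multiply by $2^{-j}$ and sum over $j$. This gives
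\[
\Sigma\le\frac{2\nu}R\big(\cE_0(\psi)+8\Sigma\big)\le\frac{\cE_0(\psi)}{32}+\frac\Sigma4,
\]
and so $\Sigma\le\cE_0(\psi)/24$. The first assertion is now~\eqref{eq:scales} with $j=0$. For the second, $\E\|d_1\|^2\le\sum_i\E\|\eta_i\|^2\le N\Sigma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:solve}]
\textbf{Cost.} Each iteration of (S2) takes $O(R\nu)=O(\nu^2)$ basic steps. It adds at most $\beta+3\nu+2+\nu\log R$ binary places to $z$, and multiplies $1+\|z\|_\infty$ by $O(N\nu)$ at most. So all numbers have $\poly(\beta,\nu)$ bits.

\textbf{Correctness.} Initially $\|\psi\|_\infty\le N$, so $\cE_0(\psi)\le\|\psi\|^2\le N^4$. Since $\mu\ge1$, Lemma~\ref{lem:contract} shows that after $q\ge1$ iterations,
\[
\E\|\psi\|_\infty^2\le\E\|\psi\|^2\le3^{-q}N^5.
\]
For $q=2\beta+10\nu+2$, Markov's inequality gives $\|\psi\|_\infty\le2^{-\beta-1}$ with probability at least $1-N^{-5}$. Next, $\Gamma_P-\Gamma_Q=\Gamma_P(P-Q)\Gamma_Q$, so bounding the row sums of each factor gives
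\[
\|\Gamma_Pb-\Gamma_Qb\|_\infty\le N\cdot N2^{-\beta-3\nu-2}\cdot N=2^{-\beta-2}.
\]
The rounding in (S3) adds at most $2^{-\beta-2}$, so the total error is at most $2^{-\beta}$.
\end{proof}

\section{Approximate sampling}\label{sec:sample}

If we knew $Z$ exactly, we could sample by drawing a random forest of $A[Z]$. The estimates from Theorem~\ref{thm:count} are precise enough to take its place.

\begin{framed}
\noindent\textbf{Algorithm $\Sample(G,\eps)$.}

\smallskip\noindent\textbf{Input and behaviour:} As in Theorem~\ref{thm:sample}.
\begin{enumerate}[(F1)]
\item Let $\xi$ be the largest power of two with $\xi\le\eps/(5N)$. Let $\hat Z\leftarrow\Count(G,\xi)$, and delete the vertices that cannot reach $t$.
\item For each edge $(v,u)$, let $q_{vu}$ be $\frac{1-\xi}{1+\xi}\,a_{vu}\hat Z(u)/\hat Z(v)$, rounded down to a multiple of $\xi$. Output a random forest of $Q=(q_{vu})$.
\end{enumerate}
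\end{framed}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
The cost follows from Theorem~\ref{thm:count}. Let $P=A[Z]$. Every row of $P$ other than row $t$ sums to $1$, and in a random forest of $P$, the maximal path from $v$ is $\pi$ with probability $a(\pi)/Z(v)$. With probability at least $1-1/N$, the call to \Count{} succeeds. In that case every edge satisfies
\[
p_e\ge q_e\ge\Big(\frac{1-\xi}{1+\xi}\Big)^2p_e-\xi\ge p_e-5\xi.
\]
So $Q$ is a chain, and by~\eqref{eq:tv} the forests of $P$ and $Q$ can be coupled to agree except with probability $5\xi N\le\eps$.
\end{proof}

\section{Corollaries of Theorems~\ref{thm:count} and~\ref{thm:sample}}\label{sec:cors}

We first prove the converse reduction.

\begin{proof}[Proof of Proposition~\ref{prop:converse}]
The distance $d$ from $v$ to $t$ is infinite if and only if $\hat Z(v)=0$. Otherwise, since there are at most $2^n$ paths, $2^{-(n+3)d}\le Z(v)\le2^{n-(n+3)d}$. Hence $n+1-\log\hat Z(v)$ lies in $[(n+3)d,\,(n+3)d+n+2]$, and this determines $d$.
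\end{proof}

\subsection{Application to parallel, streaming and distributed algorithms}

We use the following known results.

\begin{theorem}\label{thm:known}
In a directed graph with non-negative, polynomially bounded integer lengths, exact single-source distances can be computed with high probability:
\begin{enumerate}[(i)]
\item with $\tO(m)$ work and depth $(n^\omega/m)^{1/(2\omega-2)}n^{o(1)}$ \textup{(Hoppenworth et al.~\cite{HLMT}; for depth $n^{1/2+o(1)}$, see~\cite{RHMGZ,CF})};
\item with $\tO(n)$ work and polylogarithmic depth, if the graph is planar \textup{(Klein and Subramanian~\cite{KS93})};
\item with $\tO(n)$ space and $n^{1/3+o(1)}$ passes \textup{(Hoppenworth et al.~\cite{HLMT})};
\item in $\tO(\sqrt n+D+n^{2/5+o(1)}D^{2/5})$ CONGEST rounds \textup{(Rozho\v{n} et al.~\cite{RHMGZ}, Cao and Fineman~\cite{CF})}.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:models}]
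A distance query is a single-source computation in the reverse of $G$, so Theorem~\ref{thm:known} applies to it. Each vertex stores polylogarithmically many bits. It remains to implement the basic steps.

For (i) and (ii), a local step uses prefix sums and a forest sum uses pointer jumping. Both take $\tO(m)$ work and polylogarithmic depth.

For (iii), all vertex data and forests fit in memory, and edge values are computed as the edges arrive. A local step takes one pass. To choose a random out-edge, a vertex draws a uniform threshold beforehand and takes the edge at which its running sum of probabilities first exceeds the threshold. Forest sums need no passes.

For (iv), a local step takes $\tO(1)$ rounds. For a forest sum we use the sampling technique of~\cite{UY}. Mark each vertex with probability $\Theta(\log n/\sqrt n)$. With high probability, $\tO(\sqrt n)$ vertices are marked, and every forest path with at least $\sqrt n$ vertices contains a marked vertex. In $\tO(\sqrt n)$ rounds of passing messages backwards along the forest, each vertex learns the next marked vertex on its path, if there is one, and the sum of $f$ before that point. The marked vertices broadcast these records in $\tO(\sqrt n+D)$ rounds. Each vertex can then complete its own sum.
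\end{proof}

\subsection{Application to triangular systems}

\begin{proof}[Proof of Corollary~\ref{cor:tri}]
We may assume that $M$ is lower triangular. Form a DAG on $\{0,\dots,n\}$ with $t=0$ and $h(i)=i$. For $1\le j<i$ with $M_{ij}\ne0$, add an edge $(i,j)$ of weight $-M_{ij}/M_{ii}$. If $b_i>0$, add an edge $(i,0)$ of weight $b_i/M_{ii}$. The recurrence for $Z(i)$ is forward substitution, so $Z(i)=(M^{-1}b)_i$. Rounding each weight with relative error $\eps/(10n)$ changes each $Z(i)$ by a factor in $1\pm\eps/5$. Now apply Corollary~\ref{cor:models}(i) with error $\eps/5$.
\end{proof}

\subsection{Application to betweenness centrality}

\begin{proof}[Proof of Corollary~\ref{cor:bc}]
Compute the distances $d(\cdot)$ from $s$ and discard the unreachable vertices. Let $S$ be the DAG of edges that lie on shortest paths from $s$, and put $\xi=\eps/10$. Apply Corollary~\ref{cor:models}(i) to the reverse of $S$, with unit weights, target $s$ and ranking $d$. This gives estimates $\hat\sigma(w)\in(1\pm\xi)\sigma(w)$.

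Let $c(v,w)$ be the number of $v$--$w$ paths in $S$, so that $\sigma(w\mid v)=\sigma(v)c(v,w)$. Add to $S$ a new target $t$ and, for each $w$, an edge $(w,t)$ of weight $1/\sigma(w)$; the other edges have weight $1$. Then $Z(u)=\sum_wc(u,w)/\sigma(w)$, and the dependency of $s$ on $v$ is
\[
\sigma(v)\sum_{u\colon(v,u)\in S}Z(u).
\]
We evaluate this by a second application of Corollary~\ref{cor:models}(i), with error $\xi$ and ranking $h(v)=1+\max_wd(w)-d(v)$, $h(t)=0$. We use $\hat\sigma$ in place of $\sigma$, and round the new weights with relative error $\xi$. Each path contains exactly one new edge and there are no subtractions. The result is therefore correct within a factor $(1-\xi)^{\pm4}$, which lies in $1\pm\eps$.
\end{proof}

\end{document}
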